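\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Kr}{\mathcal{K}}
\newcommand{\Sa}{\Sigma_\alpha}
\newcommand{\B}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Kreiss theorem for fractional Cauchy problems}
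\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kosti\'c, Mangi and Uzelac Buji\v{s}i\'c recently showed that the Mittag--Leffler propagator of a finite slow
component is comparable to a fractional Kreiss constant, with a factor linear in the rank. Their proof goes
through an arc-length inequality for a class of non-rational functions. We prove the theorem without estimating
any arc length. After a complex conjugation, one integration by parts bounds the Laplace inversion integral by
the Kreiss constant times the variation of the argument of the transform, and this variation is subadditive over
factors. The proof covers all Banach spaces and all orders $0<\alpha\le1$, and it lowers the coefficient of the
rank by a factor $\sqrt e$.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

A stable linear system may amplify its initial data considerably before it settles, and the size of this
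amplification can be read from the resolvent. For $A\in\C^{d\times d}$ and
$\Kr_1(A):=\sup_{\RE z>0}\RE(z)\|(z-A)^{-1}\|$, this is the content of the Kreiss matrix theorem
\begin{equation}\label{eq:classical}
\Kr_1(A)\;\le\;\sup_{t\ge0}\|e^{tA}\|\;\le\;e\,d\,\Kr_1(A).
\end{equation}
\citet{KMU} found its counterpart for the Caputo problem
\[
\partial_t^\alpha u=Lu,\qquad u(0)=u_0,\qquad 0<\alpha\le1,
\]
on a Banach space. There the exponential gives way to the Mittag--Leffler family $E_\alpha(t^\alpha L)$, and the
dimension to the rank of $L$ or of a slow component of $L$.

Both results are proved by inverting the Laplace transform $h$ of a matrix element of the propagator. The
inversion integral is not absolutely convergent, and the usual remedy is to move a derivative onto $h$. One must
then bound the length of the curve $y\mapsto h(a+iy)$, which is the hard step of \citep{KMU}. This leads us to ask:
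\begin{quote}
\textit{Can the fractional Kreiss theorem be proved without controlling this length?}
\end{quote}
We show that it can, by letting the derivative fall on the phase $h/\bar h$ alone.

\subsection{Related work}

The estimate \eqref{eq:classical} originates with \citet{Kreiss}. For powers of matrices a linear dependence on
the dimension is due to \citet{Tadmor}. \citet{LT} obtained the factor $2ed$ by bounding the arc length of a
rational function through the argument of its derivative, and the sharp arc-length bound of \citet{Spijker} gave
$ed$. \citet{TT} treated Faber polynomials on general domains. For matrices that are self-adjoint in an indefinite
metric, \citet{NN} estimate powers by the trace norm of a finite-rank Hankel operator, an argument based on the
law $A^{j+k}=A^jA^k$.

For $\alpha<1$ the only earlier proof known to us is that of \citep{KMU}. It derives a Bernstein-type arc-length
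inequality from Banach's indicatrix theorem, the Cauchy--Crofton formula and a factorisation of $h'$. We take from
that paper the setting, the reduction to a rational function of $\omega^\alpha$, and the observation that the
argument of $\omega^\alpha-\zeta$ varies by at most $(2-\alpha)\pi$ on a vertical line. All that we need is proved
below.

Our two tools have classical sources. Conjugating the integrand and integrating by parts against a factor
$e^{2i\arg}$ is the device used by \citet{CP} for the Taylor coefficients of close-to-convex functions. The bound
$(2-\alpha)\pi$ is a case of the inequality of \citet{Radon} for curves of bounded rotation, and we claim no
novelty for that inequality or for its short proof. Our contribution is to carry the Clunie--Pommerenke device
over to Laplace inversion under a Kreiss condition, where it makes the arc-length inequality unnecessary.

\subsection{Organisation}

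Section~\ref{sec:nutshell} states the results and Section~\ref{sec:prelim} fixes the framework. The two scalar
estimates are proved in Section~\ref{sec:phase}. They are applied to operators of finite rank in
Section~\ref{sec:core} and to slow components in Section~\ref{sec:slow}.

\section{Main results in a nutshell}\label{sec:nutshell}

Let $\HH:=\{\RE\omega>0\}$, and let $\Sa:=\{z\ne0:|\Arg z|<\frac{\alpha\pi}2\}$ be its image under the injective
map $\omega\mapsto\omega^\alpha$. Following \citep{KMU}, the \emph{fractional Kreiss constant} of $L$ is
\[
\Kr_\alpha(L):=\sup_{\omega\in\HH}\RE(\omega)\,\big\|\omega^{\alpha-1}(\omega^\alpha-L)^{-1}\big\|.
\]
A \emph{slow component of rank $m\ge1$} is a bounded projection $P$ of rank $m$, commuting with $L$, for which the
part $L_Q$ of $L$ in the range of $Q:=I-P$ generates a bounded Mittag--Leffler family. If $L_P$ denotes the part of
$L$ in the range of $P$, the \emph{deflated Kreiss constant} is
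\[
\Kr_\alpha(L;P):=\sup_{\omega\in\HH}\RE(\omega)\,\big\|\omega^{\alpha-1}(\omega^\alpha-L_P)^{-1}P\big\|.
\]
These constants are set to $\infty$ when $\Sa$ meets the spectrum of $L$ and of $L_P$, respectively.

\begin{introthm}[Fractional Kreiss theorem]\label{thm:A}
Let $L$ be a closed, densely defined operator on a complex Banach space $X\ne\{0\}$, let $0<\alpha\le1$, and set
\[
c_{\alpha,n}:=\sqrt e\,\big(1+2n(2-\alpha)\big).
\]
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\Kr_\alpha(L)\le\sup_{t\ge0}\|E_\alpha(t^\alpha L)\|$ whenever $L$ generates a bounded Mittag--Leffler family.
\item If $L$ has a slow component $P$ of rank $m$, it generates a Mittag--Leffler family, and
\begin{gather}
\Kr_\alpha(L;P)\le\sup_{t\ge0}\|E_\alpha(t^\alpha L)P\|\le c_{\alpha,m}\,\Kr_\alpha(L;P),\label{eq:slow}\\
\sup_{t\ge0}\|E_\alpha(t^\alpha L)\|\le c_{\alpha,m}\,\Kr_\alpha(L;P)
+\sup_{t\ge0}\|E_\alpha(t^\alpha L)(I-P)\|.\label{eq:full}
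\end{gather}
\item $\sup_{t\ge0}\|E_\alpha(t^\alpha L)\|\le c_{\alpha,n}\,\Kr_\alpha(L)$ whenever $L$ is bounded and $\rank L\le n$.
\end{enumerate}
\end{introthm}

The main theorem of \citep{KMU} is this statement with the constant
$\kappa_{\alpha,n}=\frac e2(3+4n(2-\alpha))$, improved in (ii) to $\kappa'_{\alpha,m}=\frac e2(1+4m(2-\alpha))$ if $0$
is not an eigenvalue of $L_P$. Theorem~\ref{thm:A} contains both versions. Indeed $c_{\alpha,0}<\kappa_{\alpha,0}$,
while for $n\ge1$ the number $s:=2n(2-\alpha)$ is at least $2$, so that
\[
c_{\alpha,n}=\sqrt e\,(1+s)\le\tfrac65\sqrt e\,\big(\tfrac12+s\big)<e\,\big(\tfrac12+s\big)
=\kappa'_{\alpha,n}<\kappa_{\alpha,n}.
\]

The upper bounds come from a scalar inequality in which neither $\alpha$ nor the rank appears. For $a>0$ and a
holomorphic function $f$ on $\HH$ without zeros on the line $\RE\omega=a$, put
\[
V_a(f):=\int_\R\Big|\frac{d}{dy}\arg f(a+iy)\Big|\,dy\in[0,\infty],
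\]
where $\arg$ is any continuous branch along the line.

\begin{introthm}[Phase inequality]\label{thm:B}
Let $h$ be holomorphic on $\HH$, with $|h(\omega)|\le K/\RE\omega$ and $h(\omega)\to0$ as $|\omega|\to\infty$. If
$a,t>0$ and $h$ has no zeros on the line $\RE\omega=a$, then
\[
\limsup_{Y\to\infty}\Big|\frac1{2\pi}\int_{-Y}^Ye^{(a+iy)t}h(a+iy)\,dy\Big|
\;\le\;\frac{e^{at}}{\pi\sqrt{2at}}\;K\,V_a(h).
\]
\end{introthm}

For an operator of rank $n$, the relevant $h$ is a constant times $\omega^{-1}$ times at most $2n$ factors
$(\omega^\alpha-\zeta)^{\pm1}$. The first contributes $\pi$ to $V_a(h)$ and each of the others at most
$(2-\alpha)\pi$. Taking $at=\frac12$ then produces $c_{\alpha,n}$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Notation}

From now on $0<\alpha\le1$, $X$ is a complex Banach space with dual $X^*$, and $L$ is closed and densely defined on
$X$, with domain $D(L)$ and resolvent set $\rho(L)$. We denote the bounded operators by $\B(X)$, and we use
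principal values for powers and for $\Arg$. It is convenient to estimate one orbit at a time, so when
$\Sa\subset\rho(L)$ we write
\[
k_\alpha(L,x):=\sup_{\omega\in\HH}\RE(\omega)\,\big\|\omega^{\alpha-1}(\omega^\alpha-L)^{-1}x\big\|\qquad(x\in X).
\]
The suprema of $k_\alpha(L,x)$ and $k_\alpha(L_P,Px)$ over $\|x\|\le1$ are $\Kr_\alpha(L)$ and $\Kr_\alpha(L;P)$.

\subsection{Mittag--Leffler families}

As in \citep{KMU}, a strongly continuous $S:[0,\infty)\to\B(X)$ is the \emph{Mittag--Leffler family generated by
$L$} if, for all sufficiently large real $\lambda$, the function $e^{-\lambda t}\|S(t)\|$ is integrable,
$\lambda^\alpha\in\rho(L)$, and
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-\lambda t}S(t)x\,dt=\lambda^{\alpha-1}(\lambda^\alpha-L)^{-1}x\qquad(x\in X).
\end{equation}
Since the Laplace transform is injective, there is at most one such family, and it is denoted by
$E_\alpha(t^\alpha L)$.

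\begin{lemma}\label{lem:inversion}
Every $A\in\B(X)$ generates a Mittag--Leffler family. If $\Sa\subset\rho(A)$, $x\in X$ and $x^*\in X^*$, then
$h(\omega):=\omega^{\alpha-1}\langle(\omega^\alpha-A)^{-1}x,x^*\rangle$ is holomorphic on $\HH$, tends to $0$ as
$|\omega|\to\infty$, and satisfies
\begin{equation}\label{eq:inversion}
\langle E_\alpha(t^\alpha A)x,x^*\rangle=\lim_{Y\to\infty}\frac1{2\pi}\int_{-Y}^Ye^{(a+iy)t}h(a+iy)\,dy
\qquad(a,t>0).
\end{equation}
\end{lemma}

\begin{proof}
The series $\sum_{k\ge0}t^{\alpha k}A^k/\Gamma(1+\alpha k)$ is entire in $t^\alpha$, hence continuous for $t\ge0$ and
smooth for $t>0$. For $\RE\omega>\|A\|^{1/\alpha}$ its Laplace integral converges absolutely and equals, term by term,
$\sum_k\omega^{-1-\alpha k}A^k=\omega^{\alpha-1}(\omega^\alpha-A)^{-1}$. So the series is $E_\alpha(t^\alpha A)$, and
Fourier inversion at a point of differentiability gives \eqref{eq:inversion} for $a>\|A\|^{1/\alpha}$. The function
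$h$ is holomorphic on $\HH$ because $\Sa\subset\rho(A)$, and it is $O(|\omega|^{-1})$ at infinity by the Neumann
series. By Cauchy's theorem the limit in \eqref{eq:inversion} is therefore the same for every $a>0$.
\end{proof}

\subsection{Slow components}

That $P$ commutes with $L$ means that $PD(L)\subset D(L)$ and $LP=PL$ on $D(L)$. In this case $L=L_P\oplus L_Q$ on
$X=PX\oplus QX$, and both parts are closed and densely defined. Hence $\rho(L)=\rho(L_P)\cap\rho(L_Q)$ and
\begin{equation}\label{eq:split}
(z-L)^{-1}=(z-L_P)^{-1}P+(z-L_Q)^{-1}Q\qquad(z\in\rho(L)).
\end{equation}
If $P$ has finite rank, the dense domain of $L_P$ is all of $PX$, so $L_P\in\B(PX)$.

\section{A phase inequality on vertical lines}\label{sec:phase}

The integrand $e^{\omega t}h(\omega)$ grows towards the right, the direction in which we have information on $h$.
The function $e^{-\omega t}h(\omega)$ decays in that direction, and so it has a small primitive. On a vertical
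line, the first function is a constant multiple of the complex conjugate of the second, up to the phase $h/\bar h$.
This suggests the following integration by parts, modelled on \citep{CP}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $\omega\in\HH$ let
\[
\Psi(\omega):=\int_0^\infty e^{-(\omega+s)t}h(\omega+s)\,ds .
\]
The integral converges locally uniformly, so $\Psi$ is holomorphic and $\Psi'(\omega)=-e^{-\omega t}h(\omega)$. Since
$h$ vanishes at infinity, $\Psi(a+iy)\to0$ as $y\to\pm\infty$. By the bound on $h$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:primitive}
|\Psi(a+iy)|\le K\int_a^\infty\frac{e^{-st}}{s}\,ds\le\frac{Ke^{-at}}{\sqrt{2at}}\qquad(y\in\R).
\end{equation}
Let $\theta(y)$ be a continuous argument of $h(a+iy)$. Then $h=e^{2i\theta}\bar h$ on the line, and therefore
\[
e^{(a+iy)t}h(a+iy)=e^{2at}e^{2i\theta(y)}\;\overline{e^{-(a+iy)t}h(a+iy)}
=-ie^{2at}e^{2i\theta(y)}\,\frac{d}{dy}\overline{\Psi(a+iy)} .
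\]
Integrating by parts, we obtain
\[
\int_{-Y}^Ye^{(a+iy)t}h(a+iy)\,dy
=-2e^{2at}\int_{-Y}^Y\theta'(y)\,e^{2i\theta(y)}\,\overline{\Psi(a+iy)}\,dy+o(1)\qquad(Y\to\infty).
\]
It remains to insert \eqref{eq:primitive} and divide by $2\pi$.
\end{proof}

The quantity $V_a$ is well suited to products. Directly from its definition,
\begin{equation}\label{eq:rules}
V_a(fg^{\pm1})\le V_a(f)+V_a(g),\qquad V_a(c\,\omega^\beta)=|\beta|\pi\quad(c\ne0,\ \beta\in\R).
\end{equation}
The factors $\omega^\alpha-\zeta$ are handled by passing to the derivative, which removes $\zeta$.

\begin{lemma}[Radon's inequality]\label{lem:radon}
If $f$ is holomorphic on $\HH$ and neither $f$ nor $f'$ vanishes on the line $\RE\omega=a$, then
$V_a(f)\le\pi+V_a(f')$. In particular, if $\zeta\in\C$ and $\omega^\alpha\ne\zeta$ on that line,
\begin{equation}\label{eq:factor}
V_a(\omega^\alpha-\zeta)\le\pi+V_a(\alpha\omega^{\alpha-1})=(2-\alpha)\pi .
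\end{equation}
\end{lemma}

\begin{proof}
Let $\theta(y)$ and $\tau(y)$ be continuous arguments of $f(a+iy)$ and $f'(a+iy)$. The function
$w(y):=if'(a+iy)/f(a+iy)$ has imaginary part $\theta'$ and argument $\frac\pi2+\tau-\theta$, and
$\delta:=|\Arg w|$ is continuous with values in $[0,\pi]$. We may assume $\theta'\not\equiv0$, so that the zeros of
this real-analytic function are isolated. Away from them $\delta'=\sgn(\theta')(\tau'-\theta')$, whence
$|\theta'|\le|\tau'|-\delta'$. Thus $\int_{-Y}^Y|\theta'|\le V_a(f')+\delta(-Y)-\delta(Y)\le V_a(f')+\pi$ for every
$Y>0$.
\end{proof}

\section{The finite-rank core}\label{sec:core}

We now prove the two bounds for individual orbits. Parts (i) and (iii) of Theorem~\ref{thm:A} follow from them on
taking the supremum over $\|x\|\le1$, since (iii) is trivial unless $\Sa\subset\rho(L)$.

\subsection{The lower bound}

\begin{theorem}\label{thm:lower}
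If $L$ generates a bounded Mittag--Leffler family, then $\Sa\subset\rho(L)$ and
\[
k_\alpha(L,x)\le\sup_{t\ge0}\|E_\alpha(t^\alpha L)x\|\qquad(x\in X).
\]
\end{theorem}

\begin{proof}
The bounded operators $R(\omega)x:=\omega^{1-\alpha}\int_0^\infty e^{-\omega t}E_\alpha(t^\alpha L)x\,dt$ depend
holomorphically on $\omega\in\HH$. For large real $\omega$, \eqref{eq:laplace} says that
$R(\omega)=(\omega^\alpha-L)^{-1}$. In terms of the graph $G$ of $L$, this means
\[
R(\omega)(\omega^\alpha-L)x=x\quad(x\in D(L)),\qquad
\big(R(\omega)x,\ \omega^\alpha R(\omega)x-x\big)\in G\quad(x\in X).
\]
As $G$ is closed, the identity theorem in $X$ and in $(X\times X)/G$ extends both relations to $\HH$. Hence
$R(\omega)=(\omega^\alpha-L)^{-1}$ on $\HH$, and the estimate follows from
$\int_0^\infty|e^{-\omega t}|\,dt=1/\RE\omega$.
\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
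If $A\in\B(X)$, $\rank A\le n$ and $\Sa\subset\rho(A)$, then
\[
\sup_{t\ge0}\|E_\alpha(t^\alpha A)x\|\le c_{\alpha,n}\,k_\alpha(A,x)\qquad(x\in X).
\]
\end{theorem}

\begin{proof}
We may assume that $K:=k_\alpha(A,x)$ is finite and, by continuity, that $t>0$. Let $\|x^*\|\le1$ and let $h$ be as
in Lemma~\ref{lem:inversion}, so that $|h(\omega)|\le K/\RE\omega$. We have to bound the left-hand side of
\eqref{eq:inversion} by $c_{\alpha,n}K$, and we may suppose that $h\not\equiv0$.

Let $A_0$ be the restriction of $A$ to $\Ran A$ and $q(z):=\det(z-A_0)$, with $q:=1$ if $A=0$. The zeros of $q$ are
eigenvalues of $A$, so they lie outside $\Sa$. For $z\in\Sa$ we have $z(z-A)^{-1}x=x+(z-A_0)^{-1}Ax$, and Cramer's
rule gives a polynomial $p\ne0$ with
\begin{equation}\label{eq:rational}
h(\omega)=\frac{p(\omega^\alpha)}{\omega\,q(\omega^\alpha)},\qquad\deg p\le\deg q\le n .
\end{equation}
Split $p$ and $q$ into linear factors. Each of the at most $2n$ resulting functions $\omega^\alpha-\zeta$ has at most
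one zero in $\HH$. For all but finitely many $a>0$ we can therefore apply \eqref{eq:rules} and \eqref{eq:factor},
which give
\[
V_a(h)\le\pi+2n(2-\alpha)\pi .
\]
For these $a$, \eqref{eq:inversion} and Theorem~\ref{thm:B} yield
\[
|\langle E_\alpha(t^\alpha A)x,x^*\rangle|\le\frac{e^{at}}{\sqrt{2at}}\,\big(1+2n(2-\alpha)\big)K .
\]
The left-hand side does not depend on $a$, and the right-hand side tends to $c_{\alpha,n}K$ as $a\to\frac1{2t}$.
\end{proof}

\begin{remark}[The Bernstein-type inequality]
Although we do not use it, the arc-length inequality of \citep{KMU} can be recovered from \eqref{eq:factor} by the
method of \citet{LT}. Let $h\not\equiv0$ be any function of the form \eqref{eq:rational} with $q\ne0$ on $\Sa$. Then
$h'(\omega)=\omega^{-2}r(\omega^\alpha)/q(\omega^\alpha)^2$, where $r:=\alpha z(p'q-pq')-pq$ has degree at most $2n$
and is nonzero because $h$ is not constant. So $V_a(h')\le\pi(2+4n(2-\alpha))$ for all but finitely many $a$. If
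$p(0)=0$, then $r(0)=0$, and merging a factor $\omega^\alpha$ with $\omega^{-2}$ lowers this bound to
$4\pi n(2-\alpha)$. With $\tau(y):=\arg h'(a+iy)$, integration by parts gives
\[
\int_\R|h'(a+iy)|\,dy=\Big|\int_\R e^{-i\tau(y)}\frac{d}{dy}h(a+iy)\,dy\Big|\le V_a(h')\sup_y|h(a+iy)| .
\]
The resulting bounds extend to the exceptional $a$ by Fatou's lemma, on approaching from the right, since the
supremum is nonincreasing in $a$ by the maximum principle. Finally, the length is at least twice the supremum,
because the curve begins and ends at $0$.
\end{remark}

\section{Generators with a finite slow component}\label{sec:slow}

Because Theorems~\ref{thm:lower} and~\ref{thm:upper} concern single orbits, they can be applied to the vectors $Px$
without losing a factor $\|P\|$.

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(ii)}]
The part $L_P$ generates a Mittag--Leffler family by Lemma~\ref{lem:inversion}, and $L_Q$ does so by assumption. By
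\eqref{eq:split},
\[
S(t):=E_\alpha(t^\alpha L_P)P+E_\alpha(t^\alpha L_Q)Q
\]
satisfies \eqref{eq:laplace}. Hence $L$ generates $S$, and $S(t)P=E_\alpha(t^\alpha L_P)P$.

If $\sup_t\|S(t)P\|<\infty$, the family of $L_P$ is bounded on $PX$, and Theorem~\ref{thm:lower} gives
$\Sa\subset\rho(L_P)$ and $k_\alpha(L_P,Px)\le\sup_t\|S(t)Px\|$. If $\Kr_\alpha(L;P)<\infty$, then
$\Sa\subset\rho(L_P)$, and Theorem~\ref{thm:upper} on the $m$-dimensional space $PX$ gives
$\sup_t\|S(t)Px\|\le c_{\alpha,m}k_\alpha(L_P,Px)$. Taking suprema over $\|x\|\le1$ proves both inequalities in
\eqref{eq:slow}, each being trivial when its right-hand side is infinite. Finally, \eqref{eq:full} follows from
$S(t)=S(t)P+S(t)Q$.
\end{proof}

Theorem~\ref{thm:lower} also shows that $\Sa\subset\rho(L_Q)$. By \eqref{eq:split} one may thus write $L$ for $L_P$
in the definition of $\Kr_\alpha(L;P)$, so the two forms of this constant that appear in \citep{KMU} agree.

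\section{Conclusions and open problems}\label{sec:conclusions}

The upper bounds of the fractional Kreiss theorem follow from one integration by parts, Radon's inequality and
Cramer's rule. The proof uses no arc length, no integral geometry and no information on the critical points of the
Laplace transform, and an eigenvalue at $0$ needs no separate treatment.

We make no claim that $c_{\alpha,n}$ is optimal. For $\alpha=1$ and invertible matrices, the constant in
\eqref{eq:classical} is smaller. For every $\alpha$, the examples of \citep{KMU} show that the best constant grows at
least like $n^\gamma$ for each $\gamma<1$. The question, raised there, of its exact order on Hilbert spaces for
$\alpha<1$ is not settled by our argument.

\end{document}
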